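\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\low}{\operatorname{low}}

\title{A Short Proof of the PTAS for\\ Packing Hypercubes into a Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-dimensional hypercube knapsack problem asks for a most profitable subset of
given hypercubes that has an axis-parallel packing in the unit hypercube. Jansen,
Khan, Lira, and Sreenivas (ICALP'22) proved that it has a polynomial-time
approximation scheme (PTAS) for every fixed $d$. Their proof decomposes an optimal
packing recursively into rectilinear regions and repacks these with a strip packing
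algorithm based on linear programming.

We give a short, elementary proof of their theorem. At a small loss of profit, all but
constantly many items can be given a private empty box of comparable size. With these
boxes we move items of very different sizes apart, after which the packing can be
found one scale at a time by a dynamic program. The only outside tool is
maximum-weight bipartite matching.
\end{abstract}

\section{Introduction}

An instance of the $d$-dimensional hypercube knapsack problem is a set $\mathcal I$ of
$n$ items. Item $x$ is a $d$-dimensional hypercube, or \emph{cube} for short, with
rational side length $s(x)\in(0,1]$ and rational profit $p(x)>0$. A solution places
some of the items in the unit cube, axis-parallel and without overlap. We write $\OPT$
for the largest total profit of a solution. The dimension $d$ is a constant.

The problem is strongly NP-hard already for squares~\cite{Leung}.
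Harren~\cite{Harren} obtained the ratio $1+2^{-d}+\eps$. In the plane, Jansen and
Solis-Oba~\cite{JS} found a PTAS, and Heydrich and Wiese~\cite{HW} an efficient PTAS.
The hard instances are those in which a few large items fill nearly the whole knapsack,
while much of the profit comes from small items in the narrow gaps between them. In
such an instance one can neither round the large items nor give up any fixed fraction
of the volume of the knapsack.

Jansen, Khan, Lira, and Sreenivas~\cite{JKLS} gave a PTAS for all $d$. They cut the
space around the large items into cells and merge these into collections of $d+1$
kinds. Depending on its kind, a collection is repacked by Next Fit Decreasing Height,
repacked by a new strip packing algorithm for non-rectangular bases, or subdivided
recursively. The outcome is a packing into constantly many boxes, which the algorithm
guesses and fills using a PTAS for generalized assignment with constantly many bins.
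Buchem, Deuker, and Wiese~\cite{BDW} later reduced the running time to near-linear,
starting from the structural theorem of~\cite{JKLS}. We know of no earlier proof for
$d\ge3$ that avoids this theorem.

\subsection{Our Contributions}

We reprove the PTAS of~\cite{JKLS} for every fixed $d$, with arbitrary profits and
without resource augmentation (Theorem~\ref{thm:ptas}). The proof uses none of the
machinery just listed, and it makes no case distinction on the shape of the gaps.

We sort the items of an optimal packing by size, cut the list into blocks of
$q=O(d/\eps)$ items, and delete the cheapest item of each block. The rest of the first
block is guessed. Every later item receives a slab of the hole made in the preceding
block, which we call its \emph{annex}.

Next we divide these later items into levels according to their size, with one grid per
level. We would like smaller items to use only cells that the items of earlier levels do
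not meet. An item covers only few cells of the next grid partially, so few that their
contents can all be moved into its annex. Thus the levels can be separated at no
further cost.

The guessed items have no annex, so the cells that they cover partially stay in use.
Since there are only constantly many guessed items, the cells of each grid fall into
constantly many \emph{types}, and the type of a cell determines exactly which part of it
is available. All that one level has to tell the next is how many cells of each type it
leaves free. The algorithm is therefore a longest-path computation.

As in~\cite{JKLS}, the exponent of the running time depends on $d$ and $\eps$. We bypass
the box structure and the strip packing algorithm of that paper and do not reprove them.

\subsection{Related Work}

Shifted grids go back to Hochbaum and Maass~\cite{HM}. Nested shifted grids were applied
to fat objects by Erlebach, Jansen, and Seidel~\cite{EJS} and by Chan~\cite{Chan}, whose
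diagonal shifts we use. Miyazawa et al.~\cite{MPSSW} packed circles level by level, with
the empty cells of one level serving as bins for the next. Chagas, Dell'Arriva, and
Miyazawa~\cite{CDM} and Acharya et al.~\cite{ABGKMW} carried this over to knapsack
problems for spheres and other fat objects. The dynamic program of~\cite{ABGKMW}, which
counts the free cells at each level, is the closest precursor of our algorithm. For bin
packing, Dell'Arriva, de Oliveira Silva, and Miyazawa~\cite{DSM} recently combined
shifted grids with the removal of small objects from partially covered cells.

These level-by-level methods pay for wasted cells with additional bins, with an enlarged
knapsack, or with spare volume, such as the corners that spheres leave empty. Large
cubes need not leave any spare volume. What we add are the annexes, the cell types, and
an argument that limits the possible positions of the large items.

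Deleting a cheap item to make room for smaller ones is an idea used
in~\cite{Harren,JKLS}. Linear grouping is due to Fernandez de la Vega and
Lueker~\cite{FL}, and paying for it by emptying the least profitable bins is familiar
from the multiple knapsack problem~\cite{CK}. Lemma~\ref{lem:push} is a variant of the
folklore argument that pushes a packing into a corner.

\subsection{Overview of the Paper}

Section~\ref{sec:prelim} fixes notation and proves the pushing lemma.
Section~\ref{sec:structure} transforms an optimal packing, and
Section~\ref{sec:algorithm} gives the algorithm.

\section{Notations and Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$. For a set $A$ of items, $p(A)$ and $s(A)$ are the sums of
their profits and of their side lengths. A \emph{box} is a product
$B=\prod_{i=1}^d[a_i,b_i)$. Its \emph{lower corner} is $(a_1,\dots,a_d)$, and
$\low_i(B):=a_i$. The knapsack $[0,1)^d$, the packed items, and the grid cells are all
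treated as half-open boxes, so non-overlapping means disjoint.

Fix $d\ge2$ and $0<\eps<1$, and put
\[
q:=\lceil(2d+3)/\eps\rceil,\qquad \beta:=8dq+1,\qquad k:=\beta^{2qd}.
\]
From now on, constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ may depend on $d$ and
$\eps$.

\begin{lemma}\label{lem:push}
Consider finitely many disjoint cubes, each cube $x$ lying in a box $D(x)$. They can be
repositioned, disjointly and each within its box, so that the following holds. For every
cube $x$ and every $i\in[d]$ there are distinct cubes $x=x_0,x_1,\dots,x_t$, $t\ge0$,
such that $D(x_{u-1})$ meets $D(x_u)$ for all $u\in[t]$ and
\[
\low_i(x)=\low_i(D(x_t))+s(x_1)+\dots+s(x_t).
\]
\end{lemma}

\begin{proof}
The admissible placements form a nonempty compact set. Choose one that minimizes the sum
of all coordinates of all lower corners. If $\low_i(x)=\low_i(D(x))$, take $t=0$.
Otherwise $x$ can be lowered in dimension $i$ without leaving $D(x)$. By minimality,
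arbitrarily small such moves make it meet some other cube $y$. Hence $y$ meets $D(x)$,
and $\low_i(x)=\low_i(y)+s(y)$. Set $x_1:=y$ and continue from $y$. The value of
$\low_i$ decreases strictly, so no cube is repeated and the process ends.
\end{proof}

If every $D(x)$ is the knapsack, the lemma makes each coordinate of the lower corner of
an item a sum of side lengths of distinct other packed items. In particular, a best
packing with fewer than $q$ items can be found by enumeration in polynomial time. Our
algorithm includes this packing among its candidates. We may therefore assume that some
optimal packing has at least $q$ items.

\section{Knapsack}

A \emph{parameter choice} consists of a set $\mathcal L$ of $q-1$ items, the side length
$\sigma$ of some item, and two numbers $r,j\in[q]$. There are $n^{O(1)}$ parameter
choices. Each of them determines the following objects.

\paragraph{Items.}
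An item $x\notin\mathcal L$ is \emph{tiny} if $s(x)\le\sigma/(qn)$, and \emph{small} if
$\sigma/(qn)<s(x)\le\sigma$. The remaining items outside $\mathcal L$ are not used. All
tiny items of the input fit in one row into a cube of side $\sigma/q$. We call this cube
the \emph{crate} and treat it as one item that carries their total profit. The crate and
the items of $\mathcal L$ are the $q$ \emph{large} items.

\paragraph{Grids.}
For $\ell\ge0$ let $m_\ell:=\sigma\beta^{2(r-q\ell)}$. The grid $G_\ell$ partitions
$\mathbb R^d$ into cubic \emph{cells} of side $m_\ell$, with boundaries at the coordinates
$m_\ell(\mathbb Z+j/q)$ in every dimension. Since
$m_\ell/m_{\ell+1}=\beta^{2q}\equiv1\pmod q$, every boundary of $G_\ell$ is a boundary of
$G_{\ell+1}$. So each cell of $G_\ell$ is the union of $k$ cells of $G_{\ell+1}$, its
\emph{children}.

\paragraph{Levels.}
A small item $x$ has \emph{level} $\ell$ if
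\[
\beta m_{\ell+1}<s(x)\le m_\ell/\beta .
\]
Some small items may have no level. By volume, a cell of $G_\ell$ can hold at most $k$
items of level $\ell$. Let $h$ be the largest index with $m_h\ge\sigma/(qn)$. Then all
levels lie in $\{0,\dots,h\}$, and we have $h=O(\log n)$ and $m_{h+1}=\Omega(\sigma/n)$.

\paragraph{Positions.}
Let
\[
W:=\bigcup_{A\subseteq\mathcal L}\,[\,s(A),\,s(A)+n\sigma\,].
\]
Let $\Gamma$ consist of $0$ and the boundary coordinates of $G_{h+1}$ at distance at most
$\sigma$ from $W$. Then $|\Gamma|=O(n^2)$. Let $P$ be the set of points of $\mathbb R^d$
in which every coordinate is an element of $\Gamma$ plus at most $(q+1)(k+1)$ side
lengths of items, the crate included. Then $|P|=n^{O(1)}$.

\subsection{Structure of a Nearly Optimal Solution}\label{sec:structure}

\begin{theorem}\label{thm:structure}
For some parameter choice there is a packing of profit at least
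$\bigl(1-\frac{2d+2}{q}\bigr)\OPT$ that consists of the large items and of small items
having a level, and has the following properties.
\begin{enumerate}[(i)]
\item Every packed item of level $\ell$ lies in a single cell of $G_\ell$.
\item A cell of $G_{\ell+1}$ that meets a packed item of level $\ell$ contains no packed
item of level greater than $\ell$.
\item The lower corner of every packed item belongs to $P$.
\end{enumerate}
\end{theorem}

We first reserve some empty space and then establish the three properties in turn.

\subsubsection{Reserving Empty Space}

An \emph{annex} of an item $x$ is a box with side lengths $s(x)/q,s(x),\dots,s(x)$. It
need not be close to $x$.

\begin{lemma}\label{lem:annex}
For some $\mathcal L$ and $\sigma$, one can place disjointly in the knapsack the large
items, a set of small items, and an annex for each of these small items. The items have
total profit at least $(1-1/q)\OPT$, and the small items and the annexes lie in $W^d$.
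\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:push} to an optimal packing with at least $q$ items, taking every
$D(x)$ to be the knapsack. Sort the packed items by non-increasing side length and cut
the list into blocks $B_1,B_2,\dots$ of $q$ items, of which the last may be incomplete.
Let $z_u$ be a least profitable item of each complete block $B_u$. Put
$\mathcal L:=B_1\setminus\{z_1\}$ and $\sigma:=s(z_1)$.

Every packed item outside $\mathcal L$ has side length at most $\sigma$. Each coordinate
of its lower corner is $s(A)$, for some $A\subseteq\mathcal L$, plus at most $n-1$ such
side lengths. So all these items, including the $z_u$, lie in $W^d$.

Delete the items $z_u$, which costs at most $\OPT/q$. Cut each vacated cube into $q$
equal slabs orthogonal to the first axis. At most $q-1$ items remain in $B_{u+1}$, and
none of them is larger than $z_u$. Give each of them an annex inside its own slab of
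$z_u$. At least one slab of $z_1$ is left over, and we put the crate there. Finally,
remove the tiny items from their old positions and drop their annexes. This costs
nothing, since the crate holds them.
\end{proof}

\subsubsection{Choosing the Grids}

\begin{lemma}\label{lem:shift}
For some $r,j\in[q]$, one can delete small items of total profit at most
$\frac{2d+1}{q}\OPT$ from the packing of Lemma~\ref{lem:annex}, along with their annexes,
so that the following holds. Every remaining small item has a level $\ell$, and the item
and its annex each lie in a single cell of $G_\ell$.
\end{lemma}

\begin{proof}
Choose $r$ and $j$ independently and uniformly at random, and fix a packed small item
$x$. Let $t$ be the integer with $\sigma\beta^{2t-1}<s(x)\le\sigma\beta^{2t+1}$. Since
$s(x)\le m_0/\beta$, the item lacks a level only if $m_\ell/\beta<s(x)\le\beta m_\ell$
for some $\ell$, that is, only if $t=r-q\ell$. This forces $r\equiv t\pmod q$, which has
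probability $1/q$.

Now fix an $r$ for which $x$ has a level $\ell$. The sets $m_\ell(\mathbb Z+j/q)$,
$j\in[q]$, partition $(m_\ell/q)\mathbb Z$. Each of the $2d$ intervals that define $x$
and its annex has length at most $m_\ell/\beta<m_\ell/q$, so it contains a boundary
coordinate of $G_\ell$ for at most one $j$. Altogether, $x$ has to be deleted with
probability at most $(2d+1)/q$. The lemma follows by linearity of expectation.
\end{proof}

\subsubsection{Separating the Levels}

\begin{lemma}\label{lem:separate}
The small items left by Lemma~\ref{lem:shift} can be rearranged within $W^d$ so that,
together with the large items, they form a packing with properties (i) and (ii).
\end{lemma}

\begin{proof}
Call the packed small items and their annexes \emph{objects}, and give each annex the
level of its item. We work in phases $\ell=0,\dots,h$, and phase $\ell$ uses up the
annexes of level $\ell$. Between phases we maintain the following invariant, which holds
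initially. The existing objects are disjoint from each other and from the large items,
they lie in the knapsack and in $W^d$, and each lies in a single cell of the grid of its
level.

Consider phase $\ell$. Let $x$ be a packed item of level $\ell$, and write $s=s(x)$ and
$m=m_{\ell+1}<s/\beta$. A \emph{border cell} of $x$ is a cell of $G_{\ell+1}$ that meets
$x$ but is not contained in it. The border cells lie between the two cubes of sides
$s-2m$ and $s+2m$ concentric with $x$. As $2d/\beta\le1$, their total volume is at most
\[
(s+2m)^d-(s-2m)^d
\le\Bigl(1+\frac{4d}{\beta}\Bigr)s^d-\Bigl(1-\frac{2d}{\beta}\Bigr)s^d
=\frac{6d}{\beta}\,s^d .
\]
As $\beta\ge8dq$, the cells of $G_{\ell+1}$ contained in the annex of $x$ have total
volume at least
\[
\Bigl(\frac sq-2m\Bigr)(s-2m)^{d-1}
\ge\Bigl(\frac1q-\frac{2d}{\beta}\Bigr)s^d
\ge\frac{6d}{\beta}\,s^d .
\]
So the annex of $x$ contains at least as many cells as $x$ has border cells. Hence every
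cell that is a border cell of some item of level $\ell$ can be given its own
\emph{target cell} inside an annex of level $\ell$.

Each object of level greater than $\ell$ lies in a single cell of $G_{\ell+1}$. For every
border cell, move the objects of level greater than $\ell$ in it, items and annexes
alike, by the translation that takes the cell to its target. Then delete the annexes of
level $\ell$. The targets were empty, and the translations preserve all grids
$G_{\ell'}$ with $\ell'>\ell$. So the invariant is restored.

Call a cell of $G_{\ell+1}$ \emph{clean} if it meets no item of level $\ell$. After phase
$\ell$, every object of level greater than $\ell$ lies in a clean cell. Indeed, the
targets are clean, and the cell of an object that was not moved is neither a border cell
nor contained in an item of level $\ell$. Later phases do not move the items of level
$\ell$. They move objects only into annexes of level greater than $\ell$, which lie in
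clean cells themselves. So the objects of level greater than $\ell$ stay in clean cells,
and (ii) holds at the end. Property (i) is part of the invariant.
\end{proof}

\subsubsection{Restricting the Positions}

So far, a coordinate of a large item may be a sum of many side lengths, which we cannot
afford to guess. Now that the levels are separated, pushing once more makes all sums
short.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The packing of Lemma~\ref{lem:separate} has the required profit and satisfies (i) and
(ii). For a large item $x$, let $D(x)$ be the knapsack. For a packed item $x$ of level
$\ell$, let $D(x)$ be the union of the cells of $G_{\ell+1}$ that meet $x$, intersected
with the knapsack. This is a box inside the cell of $G_\ell$ that contains $x$. Since
$x\subseteq W^d$ and $m_{\ell+1}<\sigma$, we have $\low_i(D(x))\in\Gamma$ for all $i$.
The same holds for the large items, as $0\in\Gamma$.

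If $x$ has level $\ell$ and $y$ has a greater level, then $D(y)$ lies in the cell of
$G_{\ell+1}$ that contains $y$. By (ii), this cell is disjoint from $D(x)$. Thus the
boxes of two small items can meet only if the items have the same level $\ell$ and lie
in the same cell of $G_\ell$.

Apply Lemma~\ref{lem:push} with these boxes. An item of level $\ell$ stays in its cell of
$G_\ell$ and meets no new cell of $G_{\ell+1}$, so (i) and (ii) are preserved. A sequence
$x_0,\dots,x_t$ given by the lemma contains at most $q$ large items. These split it into
at most $q+1$ runs of small items. The items of a run share their level and their cell,
so a run has at most $k$ items. Hence $t\le(q+1)(k+1)$, which proves (iii).
\end{proof}

\subsection{Algorithm}\label{sec:algorithm}

\begin{theorem}[first proved in~\cite{JKLS}]\label{thm:ptas}
For all fixed $d\ge2$ and $\eps>0$, a solution of the $d$-dimensional hypercube knapsack
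problem with profit at least $(1-\eps)\OPT$ can be computed in time polynomial in $n$.
\end{theorem}

Here we count arithmetic operations, including rounding down. All numbers that occur
have polynomial encoding length, so the algorithm is also polynomial in the bit model.

Fix a parameter choice and a packing of the large items with lower corners in $P$. Let
$R$ be the part of the knapsack that they leave empty. In each dimension, mark the at
most $2q+2$ coordinates at which the knapsack or a large item begins or ends. Two cells
of $G_\ell$ have the same \emph{type} if, in every dimension, their intervals are equal
or lie in the same component of the real line with the marks removed.

In one dimension, at most $2q+2$ grid intervals contain a mark, and there are at most
$2q+3$ components. So each grid has at most $(4q+5)^d$ types. Whether a point belongs to
$R$ depends only on how its coordinates compare with the marks. Hence the translation
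between two cells $c,c'$ of the same type maps $c\cap R$ onto $c'\cap R$. It also maps
each child of $c$ to a child of $c'$ of the same type.

\begin{definition}
A \emph{pattern} of level $\ell$ is a cell $c$ of $G_\ell$ that meets $P$, together with
at most $k$ disjoint cubes in $c\cap R$, called \emph{slots}. Each slot has its lower
corner in $P$ and the side length of some item. The pattern \emph{needs} one cell of the
type of $c$, and it \emph{offers} the children of $c$ that meet no slot.

A \emph{plan} of level $\ell$ is a multiset of at most $n$ patterns of level $\ell$, of
which at most
\[
K:=2^k(4q+5)^d\bigl((k+1)^{2qk}+1\bigr)
\]
are distinct. Its slots, needs, and offers are those of its patterns, counted with
multiplicity. Its \emph{value} is the largest profit of a set of input items of level
$\ell$ that can be assigned to distinct slots, each item to a slot of at least its size.

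A sequence $\Pi_0,\dots,\Pi_h$ of plans, one for each level, is \emph{consistent} if, for
every $\ell$ and every type of $G_\ell$, the plan $\Pi_\ell$ needs at most as many cells
of that type as $\Pi_{\ell-1}$ offers. For $\ell=0$, the cells on offer are the cells of
$G_0$ that meet $P$.
\end{definition}

\begin{lemma}\label{lem:realize}
Given a consistent sequence of plans, one can construct in polynomial time a packing of
small items into $R$ whose profit is the total value of the plans.
\end{lemma}

\begin{proof}
For $\ell=0,\dots,h$, translate the patterns of $\Pi_\ell$ to distinct cells of the types
they need. For $\ell=0$ use cells that meet $P$. For $\ell>0$ use the children offered by
the translated patterns of $\Pi_{\ell-1}$. There are enough of these, because the
translations preserve the types of children.

All translated slots lie in $R$. The slots of level $\ell$ are pairwise disjoint. They
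are also disjoint from the slots of greater levels, which lie in the children offered at
level $\ell$. Fill the slots of each level by an assignment that attains the value of its
plan; this is a maximum-weight bipartite matching. No item is used twice, since an item
has at most one level.
\end{proof}

\begin{lemma}\label{lem:plans}
Take the parameter choice and the positions of the large items from
Theorem~\ref{thm:structure}, and let $\mathcal Q$ be the set of small items packed there.
Then some consistent sequence of plans has total value at least
$(1-1/q)\,p(\mathcal Q)$.
\end{lemma}

\begin{proof}
In this proof, an item is a member of $\mathcal Q$ in its packed position. Call a cell of
$G_\ell$ \emph{active} if it contains an item of level at least $\ell$. Each grid has at
most $n$ active cells, and by (iii) they all meet $P$. Put two active cells of $G_\ell$
in the same \emph{class} if they have the same type and their active children are in the
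same relative positions. Each grid has at most $2^k(4q+5)^d$ classes.

The plan $\Pi_\ell$ will contain one pattern for each active cell $c$ of $G_\ell$. This
pattern will consist of a cell $c'$ in the class of $c$ and of slots contained in the
items of level $\ell$ in $c'$. Any such choice is consistent. Indeed, the pattern needs
the type of $c$. By (ii), it offers all active children of $c'$, and these have the same
types as the active children of $c$. Finally, every active cell of $G_{\ell+1}$ is a
child of an active cell of $G_\ell$.

Fix a class $\mathcal C$ of $G_\ell$, and let $\mathcal J$ be the set of items of level
$\ell$ in its cells. By (i), every item belongs to exactly one such set. So it suffices
to serve $\mathcal C$ with at most $(k+1)^{2qk}+1$ distinct patterns, in such a way that
the slots can take items of $\mathcal J$ with profit at least $(1-1/q)\,p(\mathcal J)$.
If $\mathcal J$ is empty, use one pattern without slots for all cells. If
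$|\mathcal C|<q$, let each cell use its own items of level $\ell$ as slots.

Otherwise let $g:=\lfloor|\mathcal C|/q\rfloor\ge1$. Then $|\mathcal C|\le2qg$ and hence
$|\mathcal J|\le2qkg$. Let $y$ be a largest item of $\mathcal J$. Take the $g$ cells of
$\mathcal C$ in which the items of $\mathcal J$ have the least profit, and discard those
items. This costs at most $p(\mathcal J)/q$. For each of these $g$ cells, use the pattern
that consists of the cell of $y$ with $y$ as its only slot.

Sort the rest of $\mathcal J$ by non-increasing side length and cut the list into at most
$2qk$ groups of $g$ items, of which the last may be incomplete. Turn each of these items
into a slot by shrinking it, with its lower corner fixed, to the smallest side length in
its group. The items of the first group fit into the $g$ copies of $y$. The items of each
later group fit into the slots made from the preceding group.

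The shrunken slots have at most $2qk$ different sizes, and a cell contains at most $k$ of
them. So at most $(k+1)^{2qk}$ multisets of slot sizes occur among the other
$|\mathcal C|-g$ cells. For all cells with the same multiset, use the pattern of one of
them. This does not change the number of slots of any size, and it gives the required
bound on the number of distinct patterns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Try all $n^{O(1)}$ parameter choices and, for each of them, all packings of the large
items with lower corners in $P$, of which there are at most $|P|^q$. In each trial there
are $n^{O(1)}$ patterns per level. A plan is specified by at most $K$ patterns and their
multiplicities, so there are also $n^{O(1)}$ plans per level. List them, and compute
their values by bipartite matching.

Consistency is a condition on $\Pi_0$ and on pairs of consecutive plans. A consistent
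sequence of maximum total value is therefore a longest path in an acyclic graph with
$h+1$ layers, whose vertices are the plans, weighted by their values. Compute such a
path, apply Lemma~\ref{lem:realize}, and add the items of $\mathcal L$ and the contents
of the crate. Return the best packing found, including the one enumerated in
Section~\ref{sec:prelim}.

By Theorem~\ref{thm:structure} and Lemma~\ref{lem:plans}, one of the trials has profit at
least
\[
\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac{2d+2}{q}\Bigr)\OPT
\ge\Bigl(1-\frac{2d+3}{q}\Bigr)\OPT\ge(1-\eps)\OPT .\qedhere
\]
\end{proof}

\section{Conclusion}

A PTAS for hypercube knapsack can be obtained without repacking the gaps between the
large items into boxes. It is enough to record these gaps through constantly many cell
types and to separate the remaining items by scale. The proof never uses that the sides
of the knapsack are equal, so it applies unchanged to a box-shaped knapsack of any aspect
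ratio.

We have not tried to optimize the running time. It would be interesting to know whether
the near-linear time of~\cite{BDW} can be reached by an equally short argument.

\end{document}
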